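\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Arbitrary Dynamics on Networks of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeVille and Lerman showed that graph fibrations force maps between dynamical systems on networks. We ask what else a graph forces. For nodes that carry Euclidean spaces of even dimensions at least four, we prove that the smooth conjugates of network vector fields are $C^\infty$-dense among \emph{all} vector fields on the total phase space if and only if the graph is strongly connected. Thus a one-way ring exhibits every robust dynamical phenomenon possible in its total dimension. For oscillators on closed manifolds of any dimensions, coupled along any graph, we prove that the projections coming from injective fibrations are the only constraint, up to a $C^\infty$-small perturbation and a $C^0$-small change of coordinates.
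\end{abstract}

\section{Introduction}

A network model comes with a graph, and one would like to know what the graph says about the dynamics. Part of the answer is well understood. DeVille and Lerman~\cite{DL,DL2}, building on work of Golubitsky, Pivato, Stewart and T\"or\"ok~\cite{GST,SGP}, proved that a graph fibration induces a map of dynamical systems, whatever the equations at the nodes may be. In particular, a set of nodes that receives no input from the others defines a factor of the whole system.

This paper is about the opposite question: what remains once these maps are accounted for? Consider a one-way ring of $m$ nodes,
\begin{gather}\label{eq:ring}
\dot x_a=w_a(x_a,x_{a-1}),\qquad x_a\in\R^4,\quad a\in\mathbb{Z}/m .
\end{gather}
No fibration forces it to have a factor. Still, it is described by functions of $8$ variables, while a general system on the same space is described by functions of $4m$ variables. One might expect such a thin class of equations to miss most of the dynamics possible in dimension $4m$. We show that it misses nothing robust. There are two results.
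\begin{itemize}\itemsep=0pt
\item Suppose the nodes carry Euclidean spaces of even dimensions at least four and the graph is strongly connected. Then \emph{every} vector field on the total phase space is, on any compact set and after an arbitrarily $C^\infty$-small perturbation, smoothly conjugate to a network vector field. No graph that fails to be strongly connected has this property. This is our main result, Theorem~\ref{thm:main}.
\item Suppose the nodes carry closed manifolds and the graph is arbitrary. Consider a vector field for which every node keeps advancing, as in a system of phase oscillators. It can be approximated in the same way, with conjugacies uniformly close to the identity, if and only if it has the factors that injective fibrations demand. This is Theorem~\ref{thm:osc}.
\end{itemize}
In both cases the graph and the phase spaces are given in advance. No nodes or variables are added, and time is not reparametrized.

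It is well known that changes of coordinates tend to destroy network structure; see Golubitsky and Stewart~\cite{GS}. Nijholt, Rink and Schwenker~\cite{NRS} therefore proposed to work with equivariance under the maps of~\cite{DL}, which does not depend on coordinates. For special networks closed under composition of inputs, Rink and Sanders~\cite{RS} showed that equivariance characterizes the network vector fields. For a sparse graph such as a ring it is a far weaker condition. Our results say that, in the two settings above, nothing robust is lost by passing to it.

Earlier realization theorems are of a different kind. The method developed by Pol\'a\v{c}ik~\cite{Pol} for parabolic equations, and applied to networks by Vakulenko and Radulescu~\cite{VR}, places prescribed dynamics on an invariant manifold of a much larger system, and the network is built to fit the dynamics. Nijholt, Pereira, Queiroz and Turaev~\cite{NPQT} obtain chaos in diffusively coupled networks on center manifolds. It has also been observed that changes of coordinates can create or remove interactions among several nodes~\cite{KM,NOEKP}. We know of no earlier density theorem for a fixed sparse graph in the full dimension of its phase space.

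The mechanism can be seen in a chain $1\to2\to3$ of phase oscillators. Suppose we would like to have
\begin{gather*}
\dot x_2=1,\qquad \dot x_3=p(x_1)f(x_3)+(1-p(x_1))g(x_3),\qquad 0<p<1,
\end{gather*}
although node $3$ cannot see $x_1$. Paint the circle of node $2$ with thin alternating black and white stripes. Node $2$ does see $x_1$, so it can adjust its speed to spend the fraction $p(x_1)$ of its time on black while keeping its average speed equal to $1$. Node $3$ follows $f$ when $x_2$ is on black and $g$ when it is on white. On average we get the desired equations, and we will see that the error can be made small in every $C^r$ norm by a change of coordinates. Thus node $2$ relays its input.

A relay works only while the relaying node moves, and in a general system nodes stop. Much of the proof consists in finding coordinates in which each node can stop only on a thin set, near which the system already has network form. The tools have familiar origins. Switching among sampled vector fields is the chattering of control theory~\cite{Warga}, and Lemma~\ref{lem:avg} is a form of single-frequency averaging~\cite{SVM}. Lemma~\ref{lem:shear} uses the corrugations of Gromov's convex integration~\cite{Gromov}. Lemma~\ref{lem:straight} is a relative of the compression theorem of Rourke and Sanderson~\cite{RoSa}, and the subdivision of a homotopy in Lemma~\ref{lem:clock} is in the spirit of~\cite{Vas}.

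Section~\ref{sec:2} sets up the definitions, constructs relays, and shows how to keep nodes moving. Section~\ref{sec:3} proves the two theorems, extends the main one to networks of identical nodes, and closes with examples. One of them shows that the main theorem fails for scalar nodes.

\section{Definitions and basic constructions}\label{sec:2}

Manifolds are connected, without boundary and of positive dimension. Maps are smooth unless they are said to be continuous. Convergence of vector fields on a compact set means uniform convergence with all derivatives. By contrast, a diffeomorphism is called \emph{small} if it is uniformly close to the identity, with no condition on its derivatives.

\subsection{Network vector fields and approximability}

We use the language of~\cite{DL}. A \emph{network of manifolds} $(G,\mathcal P)$ is a finite directed multigraph $G$ with a nonempty set of nodes $G_0$, together with a manifold $M_a=\mathcal P(a)$ for each node. Its \emph{total phase space} is $\PP G=\prod_{a}M_a$. An \emph{open system} $w_a$ at the node $a$ takes a state $x_a\in M_a$, together with a state $y_\gamma$ of the source of each edge $\gamma$ ending at $a$, and returns a vector in $T_{x_a}M_a$. Substituting the actual states of the sources for the $y_\gamma$ turns a family $w=(w_a)$ into a vector field $\mathscr I(w)$ on $\PP G$. We call such fields \emph{network vector fields}.

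\begin{Notation}
A vector field $Y$ on $\PP G$ has components $Y_a(x)\in T_{x_a}M_a$. For $c\ne a$ we write $\partial_cY_a$ for the derivative of $Y_a$ with respect to $x_c$. Thus $Y$ is a network vector field if and only if $\partial_cY_a=0$ whenever $c\neq a$ and there is no edge $c\to a$.
\end{Notation}

A map of graphs $\iota\colon H\to G$ is a \emph{fibration} if, for each node $a$ of $H$, it maps the edges ending at $a$ bijectively to the edges ending at $\iota(a)$. An injective fibration amounts to a set of nodes of $G$ that contains the sources of all its incoming edges. So $G$ is strongly connected exactly when every injective fibration $H\to G$ with $H$ nonempty is an isomorphism. For an injective fibration the main theorem of~\cite{DL} says that every network vector field \emph{descends} along the projection $\PP\iota\colon\PP G\to\PP H$, that is, it is $\PP\iota$-related to a vector field on $\PP H$.

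\begin{Definition}[approximable vector fields]
Let $K\subset\PP G$ be compact. A vector field $Y$ defined near $K$ is \emph{approximable on $K$} if there are network vector fields $X_j$ and diffeomorphisms $h_j$ of $\PP G$ with $h_j^*X_j\to Y$ on $K$. When $\PP G$ is closed, $Y$ is \emph{tightly approximable} if this holds with $K=\PP G$ and with $h_j\to\mathrm{id}$ uniformly.
\end{Definition}

\begin{Remark}\label{rem:closed}
If $h$ is a diffeomorphism of $\PP G$ and $h_*Y$ is approximable on $h(K)$, then $Y$ is approximable on $K$. A diagonal argument shows that a limit on $K$ of fields approximable on $K$ is approximable on $K$. Likewise, if $h_j^*Y_j\to Y$, where the $Y_j$ are tightly approximable and $h_j\to\mathrm{id}$ uniformly, then $Y$ is tightly approximable.
\end{Remark}

\subsection{Conjugacies from averaging}

In the averaging we need, the fast angle is a function on the phase space and not an independent variable. The changes of coordinates have to respect this, so we give the proof. Let $\T=\R/\mathbb Z$.

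\begin{Lemma}\label{lem:avg}
Let $M$ be a closed manifold, $\theta\colon M\to\R$ a function, $C\subset M$ a compact set, and $X(x,\phi)\in T_xM$ a family of vector fields depending on $\phi\in\T$. Suppose that $X$ is independent of $\phi$ for $x\notin C$, and that $v:=d\theta(X)>0$ on $C\times\T$. Put
\begin{gather*}
\bar X=\Big(\int_\T \frac{d\phi}{v}\Big)^{-1}\int_\T X\,\frac{d\phi}{v}\quad\text{on }C,\qquad \bar X=X\quad\text{off }C,
\end{gather*}
and $X_\eps(x)=X(x,\theta(x)/\eps)$. Then for each $r$ there are diffeomorphisms $h_\eps$ of $M$ such that $h_\eps\to\mathrm{id}$ uniformly and $h_\eps^*X_\eps\to\bar X$ in $C^r$ as $\eps\to0$.
\end{Lemma}

\begin{proof}
Consider families $Z(x,\phi,\eps)\in T_xM$ that are smooth in all variables, also at $\eps=0$. The \emph{lift} of such a family is the family of vector fields
\begin{gather*}
\hat Z=\eps Z+d\theta(Z)\,\partial_\phi\qquad\text{on }M\times\T .
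\end{gather*}
Lifts are exactly the smooth families that are annihilated by the closed form $\eps\,d\phi-d\theta$ and whose $M$-component vanishes at $\eps=0$. The flow of a lift, possibly time dependent, preserves this form, and at $\eps=0$ it preserves each circle $\{x\}\times\T$. It therefore transforms lifts into lifts.

For $\eps\ne0$ the field $\hat Z$ is tangent to the graph $\{\phi=\theta(x)/\eps\}\cong M$, and restricts there to $\eps Z(x,\theta(x)/\eps,\eps)$. So its time one map induces a diffeomorphism of $M$ that moves points by $O(\eps)$. Hence it suffices to transform $X$, by finitely many such maps, into the form
\begin{gather}\label{eq:nf}
A(x,\eps)+\eps^kB(x,\phi,\eps),\qquad A(x,0)=\bar X(x),\qquad \int_\T B\,d\phi=0,\qquad B=0\text{ off }C,
\end{gather}
with $k=r+1$. Indeed, on the graph this field is then $\bar X+O(\eps)$ in $C^r$.

We first make the angular speed independent of $\phi$. Let $\bar v=d\theta(\bar X)$, which on $C$ equals $(\int_\T d\phi/v)^{-1}$. Put $\psi(x,\phi)=\bar v(x)\int_0^\phi ds/v(x,s)$ for $x\in C$ and $\psi(x,\phi)=\phi$ otherwise. The maps $(x,\phi)\mapsto(x,(1-t)\phi+t\psi)$ form an isotopy of $M\times\T$, generated by a field $g_t\partial_\phi$ that vanishes off $C\times\T$. Choose a vector field $\xi$ on $M$ with $d\theta(\xi)=1$ near $C$. In local coordinates the time one map of the lift of $g_t\xi$ is
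\begin{gather*}
(x,\phi)\mapsto\big(x+\eps u(x,\phi)+O(\eps^2),\ \psi(x,\phi)+O(\eps)\big).
\end{gather*}
It pushes $\hat X$ forward to the lift of a family $X'$ with
\begin{gather*}
X'(x,\psi(x,\phi),0)=X+v\,\partial_\phi u,\qquad d\theta(X')|_{\eps=0}=\bar v .
\end{gather*}
Over $C$ we have $\partial_\phi\psi=\bar v/v$, so the mean of $X'(x,\cdot,0)$ is $\bar X(x)$. Thus $X'$ has the form~\eqref{eq:nf} with $k=0$, and $d\theta(B)=0$ at $\eps=0$.

Now suppose~\eqref{eq:nf} has been reached for some $k$. Define $Z(x,\phi)$, equal to zero off $C$, by
\begin{gather*}
\bar v\,\partial_\phi Z=B(x,\phi,0),\qquad Z(x,0)=0 .
\end{gather*}
If $k=0$ then $d\theta(Z)=0$. Let $X^t$ be the family obtained by pulling back~\eqref{eq:nf} by the time $t$ map of $\eps^k\hat Z$. Computing the bracket of two lifts gives
\begin{gather*}
\partial_tX^t=\eps^k\big(d\theta(Z)\,\partial_\phi X^t-d\theta(X^t)\,\partial_\phi Z+\eps[Z,X^t]\big).
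\end{gather*}
If $k\ge1$, then $X^t=\bar X$ at $\eps=0$. If $k=0$, applying $d\theta$ to the equation shows that $d\theta(X^t)=\bar v$ at $\eps=0$. In either case the right hand side is $-\eps^kB(x,\phi,0)+O(\eps^{k+1})$. Hence $X^1=A+O(\eps^{k+1})$. Moving the mean of the remainder into $A$ gives~\eqref{eq:nf} with $k+1$ in place of $k$.
\end{proof}

\subsection{Clocks and relays}

\begin{Definition}[clocks]
A \emph{system of clocks} for a vector field $Y$ on $\PP G$ is a family of $1$-forms $\alpha_a$ on the manifolds $M_a$ such that, with $\Omega_a=\{z\in M_a\mid(\alpha_a)_z\ne0\}$,
\begin{gather*}
\alpha_a(Y_a(x))>0\qquad\text{whenever }x_a\in\Omega_a .
\end{gather*}
\end{Definition}

In other words, while the node $a$ is in $\Omega_a$ it advances, whatever the other nodes do.

\begin{Notation}
Give the edges of $G$ lengths that are rationally independent and sufficiently close to $1$. If $c\ne a$ and there is a directed path from $c$ to $a$, then the shortest such path is unique and has the least possible number of edges. Its subpaths are again shortest paths. Let $J(c,a)$ be the set of its interior nodes. It is empty exactly when there is an edge $c\to a$.
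\end{Notation}

\begin{Proposition}\label{prop:relay}
Let all the $M_a$ be closed, and let $Y$ be a vector field on $\PP G$ with a system of clocks $(\alpha_a)$. Suppose that for all $c\ne a$ we have $\partial_cY_a=0$ if there is no path from $c$ to $a$, and otherwise
\begin{gather}\label{eq:supp}
\supp\partial_cY_a\subset\{x\mid x_b\in\Omega_b\text{ for all }b\in J(c,a)\}.
\end{gather}
Then $Y$ is tightly approximable.
\end{Proposition}

\begin{proof}
Call $(c,a)$ a \emph{defect of size} $|J(c,a)|$ if $\partial_cY_a\not\equiv0$ and $J(c,a)\ne\varnothing$. A field without defects is a network vector field. We argue by induction on the largest size of a defect and, for fixed largest size, on the number of defects of that size. Let $(c,a)$ be a largest defect, put $J=J(c,a)$, and let $b\in J$ be the node that precedes $a$ on the path.

By~\eqref{eq:supp} there are compact sets $L_e\subset\Omega_e$, $e\in J$, such that $Y_a$ is independent of $x_c$ unless $x_e\in L_e$ for all $e\in J$. Let $\kappa(x)=\prod_{e\in J\setminus\{b\}}\kappa_e(x_e)$, where $\kappa_e\colon M_e\to[0,1]$ is supported in $\Omega_e$ and equals $1$ on $L_e$. At each point of $L_b$ the covector $\alpha_b$ is the differential of some function. By compactness we can therefore choose
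\begin{itemize}\itemsep=0pt
\item a partition of unity $\chi_0,\dots,\chi_q$ on $M_b$ with $\chi_0=0$ on $L_b$;
\item for $1\le i\le q$, functions $\tilde\chi_i\colon M_b\to[0,1]$ equal to $1$ on $\supp\chi_i$;
\item for $1\le i\le q$, functions $\theta_i\colon M_b\to\R$ with $d\theta_i(Y_b(x))>0$ whenever $x_b\in\supp\tilde\chi_i$.
\end{itemize}

Next we sample the variable $x_c$. Given points $z_k\in M_c$, write $Y_a^k$ for $Y_a$ with $x_c$ frozen at $z_k$. There are finitely many points $z_k$ and a partition of unity $(p_k)$ on $M_c$ for which $\sum_kp_k(x_c)Y_a^k$ is as close to $Y_a$ as we like. To see this, smooth $Y_a$ in $x_c$ with a heat kernel, replace the integral by a Riemann sum, and normalize the weights. Choose a partition of unity $(\omega_l)$ on $\T$ and positive probability densities $\beta_k$ on $\T$ with $\int\beta_k\omega_l\,d\phi$ close to $\delta_{kl}$. Put
\begin{gather*}
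m(x_c,\phi)=\sum_kp_k(x_c)\beta_k(\phi),\qquad S(x,\phi)=\sum_l\omega_l(\phi)Y_a^l(x),\qquad \bar S=\int_\T mS\,d\phi .
\end{gather*}
Then $S$ does not depend on $x_c$, and $\bar S$ is as close to $Y_a$ as we like. Moreover $S=\bar S=Y_a$ wherever $\kappa\ne1$. The functions
\begin{gather*}
m_i(x,\phi)=1+\kappa(x)\tilde\chi_i(x_b)\big(m(x_c,\phi)-1\big)
\end{gather*}
are positive and have mean $1$ in $\phi$.

Given $\eps_1,\dots,\eps_j>0$, where $0\le j\le q$, put $\phi_i=\theta_i(x_b)/\eps_i$. Define $Y^{(j)}$ by changing two components of $Y$:
\begin{gather*}
Y^{(j)}_a=\chi_0Y_a+\sum_{1\le i\le j}\chi_iS(x,\phi_i)+\sum_{i>j}\chi_i\bar S,\qquad
Y^{(j)}_b=Y_b\Big/\prod_{1\le i\le j}m_i(x,\phi_i).
\end{gather*}
The field $Y^{(0)}$ is as close to $Y$ as we like. For $j\ge1$ fix $\eps_1,\dots,\eps_{j-1}$ and apply Lemma~\ref{lem:avg} to the angle $\phi_j$, with $C=\{x_b\in\supp\tilde\chi_j\}$. Here $v=d\theta_j(Y_b^{(j-1)})/m_j$, so the average is taken with respect to $m_j\,d\phi$. The average of the $b$-component is $Y_b^{(j-1)}$. Also $\chi_j\int m_jS\,d\phi=\chi_j\bar S$: where $\chi_j\ne0$ and $\kappa=1$ we have $m_j=m$, and where $\kappa\ne1$ we have $S=\bar S$. So the averaged field is $Y^{(j-1)}$. By Remark~\ref{rem:closed} it remains to show that every field $Y'=Y^{(q)}$ is covered by the induction hypothesis.

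The vector $Y'_b$ is a positive multiple of $Y_b$, and $Y'_a(x)$ is a convex combination of values of $Y_a$ at points with the same $x_a$. So $(\alpha_a)$ is a system of clocks for $Y'$. Since $\chi_0$ vanishes on $L_b$, we have $\partial_cY'_a=0$.

For $e\ne a,b,c$, the derivative $\partial_eY'_a$ is a combination of $\partial_eY_a$ and its frozen versions. If $\partial_eY_a\not\equiv0$, then $c\notin J(e,a)$, since otherwise $(e,a)$ would be a larger defect. So freezing $x_c$ does not affect~\eqref{eq:supp} for the pair $(e,a)$. For the pair $(b,a)$ there is nothing to check, because $b\to a$ is an edge.

Finally, for $e\ne b$ the derivative $\partial_eY'_b$ is a multiple of $\partial_eY_b$ plus a term that occurs only for $e\in\{c\}\cup(J\setminus\{b\})$ and is supported in $\supp\kappa$. For such $e$ we have $J(e,b)\subset J\setminus\{b\}$, so~\eqref{eq:supp} holds. Thus $Y'$ satisfies the hypotheses, the defect $(c,a)$ is gone, and all new defects are smaller.
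\end{proof}

\begin{Corollary}\label{cor:relay}
Let $G$ be strongly connected and $M_a=\R^{d_a}$. Let $Y$ be a vector field with a system of clocks, and suppose that $Y-X$ has compact support in $\prod_a\Omega_a$ for some network vector field $X$. Then $Y$ is approximable on every compact set $K$.
\end{Corollary}

\begin{proof}
Choose maps $\rho_a\colon\R^{d_a}\to\R^{d_a}$, periodic with respect to a lattice, whose product $\rho$ is the identity near $K$. Regard $Y_a$ and $\alpha_a$ as functions with values in $\R^{d_a}$. Then $Y\circ\rho$ is a vector field on a product of tori, with the system of clocks $(\alpha_a\circ\rho_a)$. If $c\ne a$ and there is no edge $c\to a$, then $\partial_c(Y_a\circ\rho)$ is supported in $\rho^{-1}(\supp(Y-X))$, so~\eqref{eq:supp} holds. Apply Proposition~\ref{prop:relay} and lift the resulting fields and diffeomorphisms to the universal cover.
\end{proof}

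\subsection{Clocks from shears}

Our next task is to arrange the hypotheses of Corollary~\ref{cor:relay} by changing coordinates. The graph plays no role here. Vector fields are defined on an open set $W\subset\R^n$, and diffeomorphisms have compact support in $W$.

Given a splitting $\R^n=E\oplus N$, write $x=(y,z)$ and $Y=(Y^E,Y^N)$. A \emph{shear} is a diffeomorphism of the form $h(y,z)=(y,z+u(y,z))$. Any compactly supported $u$ with $\|\partial_zu\|<1$ defines one. Since $(h_*Y)^E=Y^E\circ h^{-1}$, a small shear changes $Y^E$ only by a uniformly small amount. It can change $Y^N$ a great deal.

\begin{Lemma}\label{lem:shear}
Let $C\subset W$ be compact. Consider one of the following two conditions on a vector field $Y$ at a point $x=(y,z)\in C$:
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $Y^N(x)\notin\R_{\le0}\,\xi(x)$, where $\dim N\ge3$ and $\xi\colon C\to N\setminus\{0\}$ is continuous;
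\item[\rm(b)] $\alpha_z(Y^N(x))>0$, where $\alpha$ is a $1$-form on $N$ with $\alpha\wedge d\alpha\ne0$ on the projection of $C$.
\end{enumerate}
Suppose that $Y^E\ne0$ on the compact set $B\subset C$ where the condition fails. Then there are arbitrarily small shears $h$, supported arbitrarily near $B$, such that $h_*Y$ satisfies the condition on all of $C$.
\end{Lemma}

\begin{proof}
Cover $B$ by finitely many small balls, on the closure of each of which $\tau(Y^E)>0$ for some linear functional $\tau$ on $E$. These inequalities survive sufficiently small shears. Write $C$ as the union of a compact set disjoint from $B$ and of compact subsets of the balls, and treat the balls in turn. This reduces the lemma to the following situation. The condition holds on a compact set $C_0\subset C$; a compact set $C_1\subset C$ lies in a ball $O$ on which $v:=\tau(Y^E)>0$; and we want the condition on $C_0\cup C_1$ after a small shear supported in $O$.

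(a) We may assume that $\xi$ is extended continuously and without zeros to $O$. Choose continuous orthonormal fields $e_1,e_2\colon O\to N$ orthogonal to $\xi$, and a function $\rho\ge0$ with compact support in $O$ such that $\rho>|Y^N|$ on $C_1$. Write $Y^N=Y^\perp+c\,\xi$ with $Y^\perp\perp\xi$. On $C_0$ we have $c>0$ wherever $Y^\perp=0$, so $c+\mu|Y^\perp|^2>0$ on $C_0$ for a large constant $\mu$. Put $u_i=\rho\,(e_i-\mu\langle e_i,Y^N\rangle\xi)$. We claim that
\begin{gather}\label{eq:loop}
Y^N+\cos\phi\,u_1+\sin\phi\,u_2\notin\R_{\le0}\,\xi\qquad\text{on }C_0\cup C_1,\text{ for all }\phi .
\end{gather}
Indeed, if this vector is a multiple of $\xi$, then $\rho(\cos\phi\,e_1+\sin\phi\,e_2)=-Y^\perp$. So the point is not in $C_1$, and the vector equals $(c+\mu|Y^\perp|^2)\xi$, a positive multiple.

By compactness~\eqref{eq:loop} persists when the $u_i$ are replaced by nearby smooth fields supported in $O$. For small $\eps$ the formula
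\begin{gather*}
h(x)=x+\frac{\eps}{v(x)}\big(\sin\phi\,u_1(x)-\cos\phi\,u_2(x)\big),\qquad\phi=\tau(y)/\eps,
\end{gather*}
defines a shear that moves points by $O(\eps)$. The vector $(Dh\cdot Y)^N$ differs from the vector in~\eqref{eq:loop} by $O(\eps)$, which proves (a).

(b) The inequality $\alpha\wedge d\alpha\ne0$ says that $\alpha\ne0$ and that $d\alpha$ is nonzero on $\ker\alpha$. As $O$ is small, there are fields $e_1,e_2,e_3\colon O\to N$ with
\begin{gather*}
\alpha(e_1)=\alpha(e_2)=0,\qquad d\alpha(e_1,e_2)=1,\qquad\alpha(e_3)=1 .
\end{gather*}
Let $e=\cos\phi\,e_1+\sin\phi\,e_2$ and $e'=\partial_\phi e$. View $\alpha$ as a function $N\to N^*$, with directional derivative $D_e\alpha$. The mean of $(D_e\alpha)(e')$ over $\phi$ is $\frac12d\alpha(e_1,e_2)=\frac12$. Choose $\rho$ with compact support in $O$ so that $\alpha(Y^N)+\frac12v\rho^2>0$ on $C_0\cup C_1$. Let $g(x,\phi)$ be the periodic solution of
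\begin{gather*}
\partial_\phi g=\rho^2\big(\tfrac12-(D_e\alpha)(e')\big),\qquad g(x,0)=0 .
\end{gather*}
For small $\eps$ the map $h(x)=x+\eps\rho\,e+\eps^2g\,e_3$, with $\phi=\tau(y)/\eps^2$, is a shear that moves points by $O(\eps)$. We have
\begin{gather*}
(Dh\cdot Y)^N=Y^N+v\big(\eps^{-1}\rho\,e'+\partial_\phi g\,e_3\big)+O(\eps),
\end{gather*}
while the value of $\alpha$ at $h(x)$ is $\alpha+\eps\rho\,D_e\alpha+O(\eps^2)$. Since $\alpha(e')=0$, the pairing of the two is $\alpha(Y^N)+\frac12v\rho^2+O(\eps)$. This proves (b).
\end{proof}

The first application makes a given field agree with a model near a thin set.

\begin{Lemma}\label{lem:straight}
Let $E\subset\R^n$ be an affine subspace of codimension at least $3$, and let $C\subset E\cap W$ and $F\subset W$ be compact. Let $X$, $Y$ be vector fields that agree near $F$, with $X$ nowhere tangent to $E$ along $C$. Then, after an arbitrarily $C^\infty$-small perturbation of $Y$ supported in a fixed compact subset of $W\setminus F$, there are arbitrarily small diffeomorphisms $h$ supported in $W\setminus F$ with $h_*Y=X$ near $C\cup F$.
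\end{Lemma}

\begin{proof}
Translate $E$ to the origin and choose a complement $N$, so that $X^N\ne0$ on $C$. The set of $x\in C$ with $Y(x)\in\R_{\le0}(0,X^N(x))$ is compact and disjoint from $F$. Let $\chi$ be a cutoff function equal to $1$ near this set and supported in $W\setminus F$. The set of vectors $t(0,X^N(x))-Y(x)$, with $x\in E\cap W$ and $t\in\R$, has measure zero. Replace $Y$ by $Y+\chi u$, where $u$ is a small constant vector outside it. Now $Y^E\ne0$ at every point of $C$ where $Y^N\in\R_{\le0}X^N$, and no such point lies in $F$. By Lemma~\ref{lem:shear}(a) we may assume that $Y^N\notin\R_{\le0}X^N$ on $C$.

For $y\in E$ near $C$ let $\ell(y)$ be the value of $Y^N/|Y^N|+X^N/|X^N|$ at $(y,0)$. It has positive inner product with both $Y^N$ and $X^N$. So a small neighborhood $\Sigma$ of $C$ in $\{(y,z)\mid\langle\ell(y),z\rangle=0\}$ is a hypersurface transverse to all the fields $Y_t=(1-t)Y+tX$, $0\le t\le1$. For $\Sigma$ and $\delta$ small, the flows of these fields define open embeddings $\psi_t\colon\Sigma\times(-\delta,\delta)\to W$.

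The maps $g_t=\psi_t\circ\psi_0^{-1}$ fix $C$ pointwise and carry $Y$ to $Y_t$. Their generating field $(\partial_tg_t)\circ g_t^{-1}$ vanishes on $C$. If $\delta$ is small it also vanishes near $F$, because all the $Y_t$ agree there. Multiply it by a cutoff function that equals $1$ near $C$ and is supported very close to $C$. The time one map of the result is small, is the identity near $F$, and equals $g_1$ near $C$.
\end{proof}

The second application says that the only obstruction to borrowing the clocks of a model is homotopical.

\begin{Lemma}\label{lem:clock}
Let $\R^n=\bigoplus_a\R^{d_a}$, with at least two summands and all $d_a\ge3$, and let $\alpha_a$ be $1$-forms on the summands. Let $C,F\subset W$ be compact, and let $X$, $Y$ be vector fields that agree near $F$. Suppose that
\begin{enumerate}\itemsep=0pt
\item[\rm1)] $\alpha_a\wedge d\alpha_a\ne0$ at $x_a$, and $\alpha_a(X_a(x))>0$, for all $a$ and all $x\in C$;
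\item[\rm2)] $Y$ and $X$ are homotopic as maps $C\to\R^n\setminus\{0\}$, relative to $C\cap F$.
\end{enumerate}
Then there are arbitrarily small diffeomorphisms $h$ supported in $W\setminus F$ such that $\alpha_a((h_*Y)_a)>0$ on $C$ for all $a$.
\end{Lemma}

\begin{proof}
Write $\R^n=V_1\oplus V_2$, where $V_1$ is one summand and $V_2$ is the sum of the others. Subscripts $1$ and $2$ refer to this splitting. Call a change of a continuous map $C\to V_1\oplus V_2$ \emph{elementary} if it affects only one component, vanishes on $C\cap F$, and the other component has no zero on its support.

We first join $Y|_C$ to $X|_C$ by elementary changes. Choose $\delta>0$ so that the homotopy has norm at least $4\delta$ and $|X_1|,|X_2|>\delta$ on $C$. Subdivide the homotopy and change one component at a time. It is then enough to pass from $\xi$ to $\xi+\Delta$, where $|\xi|\ge3\delta$, $|\Delta|<\delta$, $\Delta$ takes values in $V_1$ (say), and $\xi=X$, $\Delta=0$ on $C\cap F$. Using a partition of unity write $\Delta=\Delta'+\Delta''$, with $\Delta'$ supported in $\{|\xi_2|\ge\delta/4\}$ and $\Delta''$ in $\{|\xi_2|\le\delta/2\}$. Let $\chi\colon C\to[0,1]$ be continuous, equal to $1$ where $|\xi_2|\le\delta/2$ and to $0$ where $|\xi_2|\ge\delta$. Let $u\in V_2$ have length $\delta$. Add in turn
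\begin{gather*}
\Delta',\qquad\chi u,\qquad\Delta'',\qquad-\chi u .
\end{gather*}
All four changes are elementary, because $|\xi_1|\ge2\delta$ on $\supp\chi$ and $\xi_2+u\ne0$ on $\supp\Delta''$.

Let $Y|_C=\xi^0,\xi^1,\dots,\xi^q=X|_C$ be the resulting sequence. Choose $\eta\in(0,\delta)$ so that on the support of each change the unaffected component has norm at least $\eta$. We arrange, by successive small shears supported away from $F$, that the transformed field, still called $Y$, satisfies
\begin{gather}\label{eq:leap}
Y_i\notin\R_{\le0}\,\xi_i^j\quad\text{on}\quad C_i^j:=\{x\in C\mid|\xi_i^j(x)|\ge\eta\},\qquad i=1,2 .
\end{gather}
This holds for $j=0$. Suppose it holds for $j$ and that the next change affects, say, the first component. The points of $C_1^{j+1}$ at which $Y_1\in\R_{\le0}\,\xi_1^{j+1}$ lie in the support of the change. So they lie in $C_2^j$, where $Y_2\ne0$. They do not lie in $F$, where $Y=X=\xi^{j+1}$. Lemma~\ref{lem:shear}(a) with $N=V_1$ gives~\eqref{eq:leap} for $j+1$ and $i=1$. The case $i=2$ persists if the shear is small.

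For $j=q$ we obtain $Y_1\ne0$ on all of $C$. Now apply Lemma~\ref{lem:shear}(b) with $N=\R^{d_a}$, in turn for each summand of $V_2$. After this $Y_2\ne0$ on $C$, and we can apply it with $N=V_1$. Each shear, if small enough, preserves the inequalities already obtained for the other components. Each can be supported away from $F$, since $Y=X$ there.
\end{proof}

\section{Networks from dynamical systems}\label{sec:3}

When the clocks never stop, Proposition~\ref{prop:relay} gives a converse to the theorem of DeVille and Lerman on injective fibrations, for every graph.

\begin{Theorem}\label{thm:osc}
Let $(G,\mathcal P)$ be a network of closed manifolds. Let $Y$ be a vector field on $\PP G$ for which there are $1$-forms $\alpha_a$ on $M_a$ with $\alpha_a(Y_a)>0$ everywhere. Then $Y$ is tightly approximable if and only if it descends along $\PP\iota$ for every injective fibration $\iota\colon H\to G$.
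\end{Theorem}

\begin{proof}
Suppose $Y$ descends. A node $a$ together with all nodes that have a path to $a$ defines an injective fibration. So $\partial_cY_a=0$ if there is no path from $c$ to $a$. Condition~\eqref{eq:supp} holds because $\Omega_b=M_b$, and Proposition~\ref{prop:relay} applies.

Conversely, suppose $h_j^*X_j\to Y$ and $h_j\to\mathrm{id}$. Then the time $t$ maps $\Phi^t_{X_j}=h_j\circ\Phi^t_{h_j^*X_j}\circ h_j^{-1}$ converge uniformly to $\Phi_Y^t$. By~\cite{DL} each map $\PP\iota\circ\Phi^t_{X_j}$ is constant on the fibers of $\PP\iota$. The same then holds for $\PP\iota\circ\Phi^t_Y$, and differentiating at $t=0$ shows that $Y$ descends.
\end{proof}

We turn to general vector fields. From now on $M_a=\R^{d_a}$ and $n=\sum_ad_a$. At an equilibrium no node can relay, so we need a network that reproduces the equilibrium directly.

\begin{Definition}
A zero $p$ of a vector field $Y$ on $\R^n$ is \emph{split} if the characteristic polynomial of $DY(p)$ is a product $\prod_aP_a$ of monic real polynomials with $\deg P_a=d_a$.
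\end{Definition}

Equivalently, the number of real eigenvalues, counted with multiplicity, is at least the number of odd $d_a$. If at most one $d_a$ is odd, every zero is split.

\begin{Lemma}\label{lem:linear}
Let $G$ be strongly connected, and let $P=\prod_aP_a$ as above have simple nonzero roots. There are monic real polynomials $q_a$ of degree $d_a$, and real numbers $T_{ac}$ that vanish unless $c\ne a$ and $c\to a$ is an edge, such that the system
\begin{gather}\label{eq:linear}
q_a(d/dt)\,u_a=\sum_cT_{ac}u_c,\qquad a\in G_0,
\end{gather}
has characteristic polynomial $P$ and has no nonzero solution with a constant component $u_b$.
\end{Lemma}

\begin{proof}
Take $T=\eta T^0$, with $T^0$ a matrix of the allowed shape and $\eta$ small. The characteristic polynomial is $\det(\operatorname{diag}(q_a)-\eta T^0)$. Since the $P_a$ are coprime, the map $(q_a)\mapsto\prod q_a$ is a local diffeomorphism at $(P_a)$. The implicit function theorem gives $q_a=P_a+O(\eta)$ for which the characteristic polynomial is $P$.

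Let $\mu$ be a root of $P_c$, and let $e^{\mu t}u^\mu$ be a corresponding nonzero solution. For $a\ne c$ we have $P_a(\mu)\ne0$, so for small $\eta$ the equations
\begin{gather*}
u_a^\mu=\frac{\eta}{q_a(\mu)}\sum_eT^0_{ae}u_e^\mu,\qquad a\ne c,
\end{gather*}
determine $u^\mu$ from $u_c^\mu$. Normalize $u_c^\mu=1$ and solve by iteration. If $k$ is the least number of edges in a path from $c$ to $b$, then
\begin{gather*}
u_b^\mu=\eta^k\sum_{c=a_0\to\dots\to a_k=b}\ \prod_{i=1}^k\frac{T^0_{a_ia_{i-1}}}{P_{a_i}(\mu)}+O(\eta^{k+1}).
\end{gather*}
Different sequences of nodes give different monomials in the entries of $T^0$. So for generic $T^0$ and small $\eta\ne0$ all the numbers $u_b^\mu$ are nonzero. Every solution is a linear combination of the $e^{\mu t}u^\mu$, with distinct nonzero exponents. It can therefore have a constant component only if it is zero.
\end{proof}

We will use three classical facts.
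\begin{itemize}\itemsep=0pt
\item \emph{Sternberg's theorem}~\cite{Ste}. A vector field is smoothly conjugate to its linear part near a zero whose eigenvalues are nonresonant, that is, satisfy no relation $\mu_i=\sum m_j\mu_j$ with integers $m_j\ge0$ and $\sum m_j\ge2$.
\item \emph{The disc theorem}~\cite[Chapter~8]{Hirsch}. Two orientation preserving embeddings of a finite disjoint union of closed $n$-discs into $\R^n$, $n\ge2$, differ by a diffeomorphism of $\R^n$.
\item \emph{Triangulation}~\cite[Section~9.2]{BCR}. A compact semialgebraic set can be triangulated so that a given closed semialgebraic subset is a subcomplex.
\end{itemize}

\begin{Theorem}\label{thm:split}
Let $G$ be strongly connected and $d_a\ge4$ for all $a$. Let $Y$ be a vector field on $\R^n$ whose zeros in a closed ball $K$ are nondegenerate and split. Then $Y$ is approximable on $K$.
\end{Theorem}

\begin{proof}
We may assume that $G$ has at least two nodes. Let $p_1,\dots,p_k$, $k\ge0$, be the zeros in $K$, and let $U\supset K$ be an open ball with no other zeros in its closure. By Remark~\ref{rem:closed} we may perturb $Y$ slightly near the $p_i$. Put $DY(p_i)$ in real block triangular form and perturb its diagonal blocks, keeping real eigenvalues real. In this way we make the eigenvalues simple and nonresonant, while $p_i$ stays split.

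\medskip\noindent\emph{Step 1. A model with clocks.}
Write $x_a=(x_a^1,\dots,x_a^{d_a})$. Apply Lemma~\ref{lem:linear} to the characteristic polynomial of $DY(p_i)$, and write~\eqref{eq:linear} as $\dot x=\Lambda_ix$ in the variables $x_a=(u_a,u_a',\dots,u_a^{(d_a-1)})$. The matrix $\Lambda_i$ is similar to $DY(p_i)$. By the lemma, none of the subspaces
\begin{gather*}
E_b=\{x\in\R^n\mid x_b^2=\dots=x_b^{d_b}=0\}
\end{gather*}
contains a nonzero $\Lambda_i$-invariant subspace. Note that $E_b$ has codimension $d_b-1\ge3$.

Let $o_i\in\R^n$ be the point with $x_a=(i,0,\dots,0)$ for all $a$, and let $Q_i=o_i+(-\frac13,\frac13)^n$. Let $R_i$ be the linear map that multiplies each $x_a^1$ by a sign $\sigma_{a,i}$ and fixes the other coordinates. By Sternberg's theorem we can choose the signs so that an \emph{orientation preserving} germ $f_i\colon(\R^n,p_i)\to(\R^n,o_i)$ carries $Y$ to the field $R_i\Lambda_iR_i(x-o_i)$.

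These fields on the cubes $Q_i$ extend to one network vector field $X$ on $\R^n$, of the form
\begin{gather*}
X_a=\big(\sigma_a(x_a^1)\,x_a^2,\ x_a^3,\ \dots,\ x_a^{d_a},\ s_a(x)\big).
\end{gather*}
Here $\sigma_a$ is any function equal to $\sigma_{a,i}$ on $[i-\frac13,i+\frac13]$, and $s_a$ is obtained by patching the last components with cutoff functions of $x_a^1$. Define, dropping the index $a$ from the coordinates,
\begin{gather*}
\alpha_a=\sigma_a(x^1)\,x^2\,dx^1+\sum_{j=2}^{d_a-1}x^{j+1}dx^j .
\end{gather*}
Then $\alpha_a(X_a)=|\alpha_a|^2$, so $(\alpha_a)$ is a system of clocks for $X$. Let $A=\R^n\setminus\prod_a\Omega_a$ be the set where some clock stops. Inside $Q_i$ it coincides with $o_i+\bigcup_bE_b$.

The coefficient of $dx^1\wedge\dots\wedge dx^4$ in $d\alpha_a\wedge d\alpha_a$ is $2\sigma_a$. If $\alpha_a\ne0$ and $\alpha_a\wedge d\alpha_a=0$ at a point, then $d\alpha_a$ is divisible by $\alpha_a$ and its square vanishes there. So $\alpha_a\wedge d\alpha_a\ne0$ at $x_a$ for all $a$ whenever $x\in Q_i\setminus A$.

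\medskip\noindent\emph{Step 2. Moving $Y$ next to the model.}
Consider the open set
\begin{gather*}
O=\bigcup_iQ_i\ \cup\ \{x\mid\alpha_a\wedge d\alpha_a\ne0\text{ at }x_a\text{ for all }a\}.
\end{gather*}
We have $A\cap O\subset\bigcup Q_i$, and hypothesis 1) of Lemma~\ref{lem:clock} holds on $O\setminus A$. Let $\pi(t)=\prod_{i=1}^k(t-i)$, and let $\gamma$ be the curve with $\gamma_a(t)=(t,0,\pi(t),0,\dots,0)$ for all $a$. Then $\gamma(i)=o_i$. Along $\gamma$ the coefficient of $dx^2\wedge dx^3\wedge dx^4$ in $\alpha_a\wedge d\alpha_a$ is $-\pi(t)$, so $\gamma$ lies in $O$. The map $\Psi(t,x')=\gamma(t)+(0,x')$ is a polynomial diffeomorphism of $\R\times\R^{n-1}=\R^n$. For small $\delta$ the set
\begin{gather*}
W=\Psi\big((0,k+1)\times(-\delta,\delta)^{n-1}\big)
\end{gather*}
lies in $O$, contains all the $o_i$, and is diffeomorphic to $\R^n$.

By the disc theorem there is an orientation preserving diffeomorphism $f\colon U\to W$ with germ $f_i$ at each $p_i$. By the same theorem $f$ agrees near $K$ with a diffeomorphism of $\R^n$. So we may replace $Y$ and $K$ by $f_*Y$ and $f(K)$. Now $Y$ is a field on $W$ whose only zeros are the $o_i$, and $Y=X$ near them. Let $K'\subset W$ be the image under $\Psi$ of a closed box, with $K$ in its interior. Put $A_0=A\cap K'$.

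Below we alter $Y$ finitely many times, by arbitrarily $C^\infty$-small perturbations and by arbitrarily small diffeomorphisms $h$, all compactly supported in $W\setminus\{o_1,\dots,o_k\}$. These alterations create no new zeros. Each time we replace $K$ by $h(K)$, which still lies in the interior of $K'$. By Remark~\ref{rem:closed}, applied to the alterations in reverse order, it suffices to prove that every field obtained at the end is approximable on $K$.

\medskip\noindent\emph{Step 3. Making $Y=X$ near $A_0$.}
Let $\mathcal E_i$ be the family of all intersections of one or more of the subspaces
\begin{gather*}
E_b\cap\Lambda_i^{-1}E_b\cap\dots\cap\Lambda_i^{-j}E_b,\qquad b\in G_0,\quad j\ge0 .
\end{gather*}
This family is finite and closed under $E\mapsto E':=E\cap\Lambda_i^{-1}E$. Since no $E_b$ contains a nonzero invariant subspace, $E'\ne E$ unless $E=0$. In particular $0\in\mathcal E_i$. In $Q_i$, the field $X$ is tangent to $o_i+E$ exactly at the points of $o_i+E'$.

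The compact set $A_0$ is covered by the disjoint open cubes $Q_i$. It is therefore the union of the finitely many compact sets
\begin{gather*}
A_{i,E}=(o_i+E)\cap Q_i\cap K',\qquad E\in\mathcal E_i .
\end{gather*}
We treat these in order of increasing $\dim E$. For $E=0$ we already have $Y=X$ near $A_{i,E}$. Let $E\ne0$, and suppose $Y=X$ near all the sets treated so far. Choose a compact neighborhood $F$ of their union near which $Y=X$, and let $C=A_{i,E}\setminus\operatorname{int}F$. As $A_{i,E'}\subset\operatorname{int}F$, the field $X$ is nowhere tangent to $o_i+E$ along $C$. Lemma~\ref{lem:straight} gives $Y=X$ near $F\cup A_{i,E}$. After finitely many steps $Y=X$ near $A_0$.

\medskip\noindent\emph{Step 4. Starting the clocks.}
The set $K'$ is semialgebraic and contractible, and $A_0$ is semialgebraic of dimension at most $n-3$. Triangulate the pair. After subdividing, choose a subcomplex $F$ that is a neighborhood of $A_0$ in $K'$, deformation retracts onto $A_0$, and is so thin that $Y=X$ near $F$. Let $C$ be the closure of $K'\setminus F$. Then $C\subset O\setminus A$, and $X$ and $Y$ are maps $C\to\R^n\setminus\{0\}$ that agree on $C\cap F$. The obstructions to a homotopy between them relative to $C\cap F$ lie in the groups
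\begin{gather*}
H^j\big(C,C\cap F;\pi_j(S^{n-1})\big)\cong H^j\big(K',A_0;\pi_j(S^{n-1})\big),\qquad j=n-1,\ n .
\end{gather*}
These groups vanish, because $K'$ is contractible and $\dim A_0<j-1$. By Lemma~\ref{lem:clock} we may therefore assume that $\alpha_a(Y_a)>0$ on $C$ for all $a$, and still $Y=X$ near $F$.

Let $\chi\colon\R^n\to[0,1]$ be supported in the interior of $K'$ and equal to $1$ near $K$. The field $\tilde Y=X+\chi(Y-X)$ is defined on $\R^n$ and agrees with $Y$ near $K$. By convexity $(\alpha_a)$ is a system of clocks for $\tilde Y$. The difference $\tilde Y-X$ is supported in $C\subset\prod_a\Omega_a$. Corollary~\ref{cor:relay} completes the proof.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
Let $(G,\mathcal P)$ be a network with $\mathcal P(a)=\R^{d_a}$, where all $d_a\ge4$ and at most one $d_a$ is odd. The following are equivalent:
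\begin{enumerate}\itemsep=0pt
\item[\rm1)] $G$ is strongly connected, that is, it receives no injective fibration from a nonempty graph other than isomorphisms;
\item[\rm2)] every vector field on $\PP G=\R^n$ is approximable on every compact set.
\end{enumerate}
In other words, the fields $h^*\mathscr I(w)$, with $h$ a diffeomorphism of $\R^n$, are dense among all vector fields in the compact-open $C^\infty$ topology exactly when $G$ is strongly connected.
\end{Theorem}

\begin{proof}
Assume 1). Every zero is split, and by Sard's theorem the fields with nondegenerate zeros are dense. So 2) follows from Theorem~\ref{thm:split} and Remark~\ref{rem:closed}.

Now assume that 1) fails, so that there is an injective fibration $\iota\colon H\to G$ with $0<\dim\PP H<n$. In linear coordinates $z_1,\dots,z_n$ consider
\begin{gather*}
Y_0=(1+|z|^2)\sum_i(z_i-z_i^3)\,\partial_{z_i}\qquad\text{on }K=[-2,2]^n .
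\end{gather*}
This field points into $K$, has $3^n$ hyperbolic zeros, and has the strict Lyapunov function $\sum(z_i^2-1)^2$. At the origin all eigenvalues equal $1$. At a zero with $j\ge1$ nonzero coordinates they belong to $\{1+j,-2(1+j)\}$.

Suppose that $Y=h^*X$ is sufficiently $C^1$-close to $Y_0$ on $K$, with $X$ a network vector field. Chain recurrent sets vary upper semicontinuously, and hyperbolic zeros are uniformly isolated as invariant sets. So every forward orbit of $Y$ in $K$ converges to a zero. One zero $p$, near the origin, is a source, and it shares no eigenvalue with any other zero in $K$.

By~\cite{DL} the submersion $\varpi=\PP\iota\circ h$ relates $Y$ to a field $Z$ on $\PP H$. The fiber of $\varpi$ through $p$ is closed, invariant and of positive dimension. It contains a point of $K$ other than $p$, hence also the limit $q\ne p$ of the forward orbit of that point. The eigenvalues of $DZ(\varpi(p))$ are then eigenvalues of both $DY(p)$ and $DY(q)$. This contradiction shows that $Y_0$ is not approximable on $K$.
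\end{proof}

So far different nodes have been allowed different equations. This freedom is not needed.

\begin{Corollary}\label{cor:identical}
In Theorems~{\rm\ref{thm:split}} and~{\rm\ref{thm:main}} the open systems can be chosen so that each $w_a$ is symmetric in inputs with the same phase space, and so that $w_a=w_{a'}$ whenever $a$ and $a'$ have the same phase space and the same number of inputs from each phase space. In particular, the approximating fields can be taken admissible in the sense of~{\rm\cite{GST}}, for any node and edge types compatible with $\mathcal P$.
\end{Corollary}

\begin{proof}
Let $h^*X$ be an approximation on $K$. Translations of $\R^n$ preserve the class of network vector fields. So we may assume that there are functions $\chi_a$ on $\R^{d_a}$, equal to $1$ near the projection of $h(K)$, whose supports are disjoint for distinct nodes of the same dimension. If there are $\nu>0$ edges from $c\ne a$ to $a$, replace the argument $x_c$ of $X_a$ by
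\begin{gather*}
\frac1\nu\sum_\gamma\chi_c(y_\gamma)\,y_\gamma ,
\end{gather*}
where $\gamma$ runs over all edges into $a$ whose source has dimension $d_c$. After interconnection this expression equals $x_c$ near $h(K)$. We obtain open systems $\tilde w_a$ that are symmetric in their inputs. Now put $w_a=\sum_{a'}\chi_{a'}(x_a)\,\tilde w_{a'}$, summed over the nodes $a'$ that match $a$ as in the statement. Then $\mathscr I(w)=X$ near $h(K)$.
\end{proof}

\begin{Remark}
The theorems describe what a network can do, not what a typical system on it does. The open systems we construct oscillate rapidly, and the conjugacies mix the nodes. We obtain approximation and not exact conjugacy. In Corollary~\ref{cor:identical} the dynamics is realized away from the synchrony subspaces that surjective fibrations produce, and we claim nothing about the dynamics transverse to them.
\end{Remark}

Three examples indicate the scope of the results.

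\begin{Example}
Consider the ring~\eqref{eq:ring}, with all the $w_a$ equal if we wish. Take any property of vector fields on $\R^{4m}$ that is invariant under smooth conjugacy and holds on a nonempty open set in the compact-open $C^\infty$ topology. By Theorem~\ref{thm:main} and Corollary~\ref{cor:identical} it holds for a nonempty open set of rings. In particular, every flow that points into a ball of $\R^{4m}$ and is structurally stable there is topologically equivalent to a ring on a forward invariant ball. The equivalence includes all its equilibria, attractors and connecting orbits. No such property can separate the ring from the complete graph on the same nodes.
\end{Example}

\begin{Example}
Let $\dot\theta_a=Y_a(\theta_1,\dots,\theta_m)$ be any system on $\T^m$ with all $Y_a>0$. The interactions may involve all the oscillators at once. Theorem~\ref{thm:osc}, with $\alpha_a=d\theta_a$, says that an arbitrarily small perturbation of this system is smoothly conjugate to a ring of phase oscillators
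\begin{gather*}
\dot\theta_a=w_a(\theta_a,\theta_{a-1}).
\end{gather*}
The conjugacy is arbitrarily close to the identity, so corresponding solutions of the perturbed system and of the ring stay close at every node for all time. More generally, for oscillators of this kind, two graphs on the same nodes have the same tightly approximable fields as soon as they agree on which nodes can be reached from which.
\end{Example}

\begin{Example}
Some hypothesis on the dimensions is needed in Theorem~\ref{thm:main}. For a ring of three nodes with phase space $\R$, the characteristic polynomial at a zero has the form $(\lambda-a_1)(\lambda-a_2)(\lambda-a_3)-b$ with real $a_i$. Its derivative has real roots. For a linear field with eigenvalues $-1$ and $-1\pm i$ the derivative is $3(\lambda+1)^2+1$, which has none, and this persists under perturbation. So that field is not approximable on any ball about the origin. We do not know whether Theorem~\ref{thm:main} holds for nodes of dimension $2$ or $3$, or whether its parity hypothesis can be dropped.
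\end{Example}

\end{document}
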